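\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{bohr}{Bohr's theorem}
\numberwithin{equation}{section}

\newcommand{\A}{\operatorname{Re}}
\newcommand{\veps}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\GH}{\mathcal{G}_{>0}}
\newcommand{\GG}{\mathcal{GH}_{>0}}
\newcommand{\HH}{\mathcal H^2}
\newcommand{\W}{\mathcal A_\sigma}
\newcommand{\WZ}{\mathcal A_\sigma^0}

\begin{document}

\title[K\"onigs maps from a single contraction]
{K\"onigs maps for Dirichlet series symbols from a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bayart and Yao proved that every Gordon-Hedenmalm symbol of positive characteristic has a K\"onigs map of the form $s$ plus a Dirichlet series. We give a short proof, in which one contraction on a space of absolutely convergent Dirichlet series yields existence and uniqueness in all characteristics at once. We also reprove, in a stronger form, their theorem on commutants in characteristic at least $2$.
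\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Symbols of composition operators on Dirichlet series}
Gordon and Hedenmalm \cite{gh} (see also \cite{qs}) determined the maps $\varphi$ for which $C_\varphi f=f\circ\varphi$ is a bounded operator on the Hilbert space
$$\HH=\bigg\{f(s)=\sum_{n\geq1}a_nn^{-s}:\ \|f\|_{\HH}^2=\sum_{n\geq 1}|a_n|^2<\infty\bigg\}$$
of Hedenmalm, Lindqvist and Seip \cite{hls}. We are concerned with those which fix $+\infty$. They form the class $\GH$ below. We write $\CC_\theta=\{s\in\CC:\A s>\theta\}$.

\medskip
\noindent\textbf{Definition.} The class $\GG$ is made of the functions
$$\varphi(s)=c_0s+\psi(s)=c_0s+\sum_{n\geq1}c_nn^{-s},\qquad s\in\CC_0,$$
in which the \textbf{characteristic} $c_0$ is a positive integer and the series converges uniformly on $\CC_\veps$ for each $\veps>0$. Such a function belongs to $\GH$ if moreover $\A\psi\geq0$ on $\CC_0$.
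\medskip

By the open mapping theorem, the last condition is the usual one: either $\psi$ is an imaginary constant or $\psi(\CC_0)\subset\CC_0$.

\subsection{K\"onigs maps}
A K\"onigs map of $\varphi$ is a holomorphic function which intertwines $\varphi$ with an affine map. Iteration theory supplies such functions for self-maps of a half-plane \cite{BP79,Pom79}, but it does not say that they are given by Dirichlet series. This is the content of the main theorem of Bayart and Yao \cite[Theorem 1.1]{BY}. To state it, call $\varphi$ \emph{resonant} if it is a vertical translation $\varphi(s)=s+i\tau$, $\tau\in\RR$, with $n^{i\tau}=1$ for some integer $n\geq2$.

\begin{theorem}[Bayart-Yao]\label{thm:main}
Let $\varphi(s)=c_0s+\sum_{n\geq1}c_nn^{-s}$ belong to $\GH$.
\begin{itemize}
\item[(i)] When $c_0=1$, the equation $u\circ\varphi=u+c_1$ has a solution $u\in\GG$ of characteristic $1$. Unless $\varphi$ is resonant, two such solutions differ by a constant. If $\varphi(\CC_0)\subset\CC_\delta$ for some $\delta>0$, then $u$ can be taken in $\GH$.
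\item[(ii)] When $c_0\geq2$, the equation $u\circ\varphi=c_0u$ has exactly one solution $u\in\GG$ of characteristic $1$, and this solution lies in $\GH$.
\end{itemize}
In either case $u$ is injective whenever $\varphi$ is (for resonant $\varphi$, take $u(s)=s$).
\end{theorem}

The resonant exception is not mentioned in the statement in \cite{BY}, but it is necessary: both $s$ and $s+2^{-s}$ solve the equation for $\varphi(s)=s+2\pi i/\log2$. A counterpart of (i) for continuous semigroups is due to Contreras, G\'omez-Cabello and Rodr\'iguez-Piazza \cite{cgl}, and the same two equations are solved for Dulac germs in \cite{Per,PRRS}.

The only earlier proof of Theorem \ref{thm:main} that we know is the one in \cite{BY}. It treats (i) and (ii) separately. In each case $u$ is obtained as a uniform limit of normalized iterates, using a rate of escape for the orbits (Lemma 2.12 there). One then needs to know that the symbols are stable under composition and under uniform limits (Lemmas 2.8, 2.10 and 2.7). Uniqueness comes from two recursions, based on a description of the coefficients of $u\circ\varphi$.

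We work instead with the $\ell^1$ norm of the coefficients, on one remote half-plane. For this norm, a one-line estimate of $n^{-\varphi}$ shows both that $C_\varphi$ preserves Dirichlet series and that it is a strict contraction on those without constant term. Existence and uniqueness follow together, for every $c_0$. The solution is a Dirichlet series by construction, and finitely many applications of its equation continue it to any $\CC_\veps$. Thus the stability lemmas, the coefficient formula, the two recursions and the two convergence arguments are no longer needed. The outside tools are Banach's fixed point theorem, Harnack's inequality and Bohr's theorem on uniform convergence, the last of which is also used in \cite{BY}.

The ingredients have precedents. The estimate of $n^{-\varphi}$ underlies the boundedness criterion $\sum_{n\geq2}|c_n|\leq\A c_1$ of Bayart, Finet, Li and Queff\'elec \cite{bflq} on the Wiener-Dirichlet algebra. The same majorant serves in \cite{gh} and \cite[Lemma 2.8]{BY} to justify a rearrangement; our point is that it already solves the equation. Linearizing near an attracting point by a contraction, and spreading the solution over the basin by the functional equation, are classical devices in dynamics (for the latter see \cite[\S8]{Mil}).

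\subsection{Commutants}
An operator has a \emph{minimal commutant} if everything that commutes with it lies in the closure of its polynomials for the weak operator topology. For composition operators this property is studied in \cite{llsr} on the disc, in \cite{BY} on $\HH$, and in \cite{BWY} in several variables. Since a minimal commutant is commutative, the next statement contains \cite[Theorem 1.2]{BY}.

\begin{theorem}\label{thm:commutant}
Suppose that $\varphi\in\GH$ has characteristic $c_0\geq2$ and maps $\CC_0$ into $\CC_\veps$ for some $\veps>0$. Then the commutant of $C_\varphi$ on $\HH$ is not commutative, and hence not minimal.
\end{theorem}

The proof in \cite{BY} inverts $u$ within the class of symbols and then analyses weak limits of polynomials in $C_\varphi$. Ours needs neither step.

\subsection{Plan of the paper}
\begin{itemize}
\item Section \ref{sec:konigs} contains the whole proof of Theorem \ref{thm:main}.
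\item Section \ref{sec:commutant} deduces Theorem \ref{thm:commutant} from it.
\end{itemize}

\section{Construction of K\"onigs maps}\label{sec:konigs}

\subsection{Absolute and uniform convergence}
Let $\W$ be the space of Dirichlet series $f(s)=\sum_{n\geq1}a_nn^{-s}$ such that
$$\|f\|_\sigma=\sum_{n\geq1}|a_n|n^{-\sigma}<\infty.$$
It is a Banach algebra, and $|f(s)|\leq\|f\|_\sigma$ for $\A s\geq\sigma$. The series with $a_1=0$ form a closed ideal $\WZ$. A Dirichlet series which converges on $\CC_0$ belongs to $\W$ for every $\sigma>1$.

A Dirichlet series which converges uniformly on $\CC_\theta$ is bounded there. In the other direction, we have the following result from \cite{Bohr} (see also \cite[Chapter 1]{DGMS}).

\begin{bohr}
If a Dirichlet series converges on some half-plane and its sum extends to a bounded holomorphic function on $\CC_\theta$, then the series converges uniformly on $\CC_{\theta'}$ for every $\theta'>\theta$.
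\end{bohr}

\subsection{Two lemmas}
In this subsection $\varphi\in\GH$ is not a vertical translation. We write
$$\varphi(s)=c_0s+\psi(s)=c_0s+c_1+\psi_0(s),\qquad\psi_0(s)=\sum_{n\geq2}c_nn^{-s},$$
and $\varphi^{[N]}$ stands for the $N$-th iterate of $\varphi$. The first lemma is a variant of a mapping property from \cite[Section 4]{gh}.

\begin{lemma}\label{lem:drift}
There is $\sigma>1$ such that
$$\eta:=(c_0-1)\sigma+\A c_1-\|\psi_0\|_\sigma>0.$$
Moreover, for every $\veps>0$, we have $\varphi(\CC_\veps)\subset\CC_\veps$ and $\A\varphi^{[N]}\to+\infty$ uniformly on $\CC_\veps$.
\end{lemma}

\begin{proof}
The harmonic function $p(s)=\A(\varphi(s)-s)$ is nonnegative on $\CC_0$ and not identically zero, so it is positive. Harnack's inequality in the half-plane reads
$$p(x+it)\geq\min(x/y,\,y/x)\,p(y+it),\qquad x,y>0,\ t\in\RR.$$
Hence $\eta\geq p(\sigma)-2\|\psi_0\|_\sigma\geq p(1)/\sigma-O(2^{-\sigma})$, which is positive for large $\sigma$. Fix such a $\sigma$. Then $p(s)\geq\eta$ for $\A s\geq\sigma$, and Harnack's inequality gives $p\geq\eta\min(1,\veps/\sigma)$ on $\CC_\veps$. So $\varphi$ moves every point of $\CC_\veps$ to the right by at least a fixed positive amount.
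\end{proof}

We keep these values of $\sigma$ and $\eta$.

\begin{lemma}\label{lem:contraction}
If $f\in\WZ$, then $f\circ\varphi\in\WZ$ and $\|f\circ\varphi\|_\sigma\leq2^{-\eta}\|f\|_\sigma$.
\end{lemma}

\begin{proof}
For $n\geq2$, the function $n^{-\varphi}=n^{-c_1}(n^{c_0})^{-s}\exp(-\psi_0\log n)$ lies in the ideal $\WZ$, and
$$\|n^{-\varphi}\|_\sigma\leq n^{-\A c_1-c_0\sigma+\|\psi_0\|_\sigma}=n^{-\eta-\sigma}\leq2^{-\eta}n^{-\sigma}.$$
So, for $f=\sum_{n\geq2}a_nn^{-s}$, the series $\sum_{n\geq2}a_nn^{-\varphi}$ converges in $\WZ$ to an element of norm at most $2^{-\eta}\|f\|_\sigma$. Its pointwise sum on $\CC_\sigma$ is $f\circ\varphi$.
\end{proof}

\subsection{Fixed point and K\"onigs map}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\varphi(s)=s+i\tau$, then $u(s)=s+\sum_{n\geq1}d_nn^{-s}$ is a solution exactly when $d_n(n^{-i\tau}-1)=0$ for all $n$, and all the assertions hold with $u(s)=s$. We may therefore assume that the two lemmas apply.

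\smallskip
\emph{Existence and uniqueness on $\CC_\sigma$.} Every $u\in\GG$ of characteristic $1$ has the form
$$u(s)=s+d+h(s),\qquad d\in\CC,\quad h\in\WZ.$$
For any $u$ of this form, $u\circ\varphi=c_0s+(c_1+d)+(\psi_0+h\circ\varphi)$ on $\CC_\sigma$, and the last bracket lies in $\WZ$. The equation of the theorem thus says that
\begin{equation}\label{eq:fixed}
h=\frac{\psi_0+h\circ\varphi}{c_0},
\end{equation}
with $d$ arbitrary if $c_0=1$ and $d=c_1/(c_0-1)$ if $c_0\geq2$. By Lemma \ref{lem:contraction}, the right-hand side of \eqref{eq:fixed} is a strict contraction of $\WZ$. It has exactly one fixed point $h$. This proves both uniqueness statements and gives a solution $u$ on $\CC_\sigma$.

\smallskip
\emph{Continuation to $\CC_0$.} Given $\veps\in(0,\sigma)$, use Lemma \ref{lem:drift} to choose $N$ with $\varphi^{[N]}(\CC_\veps)\subset\CC_\sigma$. Applying \eqref{eq:fixed} $N$ times, we get
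$$h=\sum_{j=0}^{N-1}\frac{\psi_0\circ\varphi^{[j]}}{c_0^{j+1}}+\frac{h\circ\varphi^{[N]}}{c_0^N}\qquad\text{on }\CC_\sigma.$$
Each term on the right is holomorphic and bounded on $\CC_\veps$. By Bohr's theorem, the Dirichlet series $h$ converges uniformly on $\CC_{2\veps}$. As $\veps$ is arbitrary, $u\in\GG$, and the equation holds on $\CC_0$ by the identity theorem.

\smallskip
\emph{Membership in $\GH$.} If $c_0\geq2$, then $g=d+h$ satisfies $c_0g=\psi+g\circ\varphi$. Since $\A\psi\geq0$, the finite number $m=\inf_{\CC_\veps}\A g$ satisfies $c_0m\geq m$. Thus $m\geq0$ for every $\veps>0$, that is, $u\in\GH$. If $c_0=1$ and $\varphi(\CC_0)\subset\CC_\delta$, then \eqref{eq:fixed} gives $\A h\geq-\A c_1-\sup_{\CC_\delta}|h|$ on $\CC_0$, so $u\in\GH$ as soon as $\A d$ is large.

\smallskip
\emph{Injectivity.} Since $h$ is bounded on $\CC_\sigma$, Cauchy's estimate gives $|u'-1|\leq1/2$ on some half-plane $\CC_R$, so $u$ is injective on $\CC_R$. Let $s,w\in\CC_0$ satisfy $u(s)=u(w)$. By the equation, $u(\varphi^{[N]}(s))=u(\varphi^{[N]}(w))$ for all $N$. For large $N$ both points lie in $\CC_R$, whence $\varphi^{[N]}(s)=\varphi^{[N]}(w)$. If $\varphi$ is injective, then $s=w$.
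\end{proof}

\section{Commutants in characteristic at least two}\label{sec:commutant}

Let $\varphi$ and $\veps$ be as in Theorem \ref{thm:commutant}, and let $u(s)=s+g(s)\in\GH$ be the K\"onigs map of $\varphi$. We set
$$e_n=n^{-u}=n^{-s}\exp(-g\log n),\quad n\geq1,\qquad\text{so that}\qquad e_n\circ\varphi=e_{n^{c_0}}.$$
Each $e_n$ is a Dirichlet series which starts with a nonzero multiple of $n^{-s}$. Let $F_N$ be the closed subspace of $\HH$ defined by $a_1=\dots=a_N=0$.

The next lemma provides a system biorthogonal to $(e_n)$. The numbers $b_n(f)$ are the coefficients of $f\circ u^{-1}$, which are estimated in \cite[Lemma 7.3]{BY} for symbols of characteristic $1$. We avoid $u^{-1}$ by imitating the Lagrange-B\"urmann formula.

\begin{lemma}\label{lem:dual}
There are $\delta,\nu,C>0$ and linear functionals $b_n$ on $\HH$ such that
$$\|e_n\|_{\HH}\leq n^{-\delta},\qquad\|b_n\|\leq Cn^{\nu},\qquad b_n(e_n)=1,$$
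and $b_n$ vanishes on $F_n$ and at every $e_m$ with $m\neq n$.
\end{lemma}

\begin{proof}
On $\CC_0$ we have $c_0\A u=\A(u\circ\varphi)\geq\A\varphi>\veps$, so $|e_n|\leq n^{-\delta}$ with $\delta=\veps/c_0$. This gives the first estimate, because a somewhere convergent Dirichlet series $f$ with a bounded holomorphic extension to $\CC_0$ satisfies $\|f\|_{\HH}\leq\sup_{\CC_0}|f|$ (see \cite{hls}).

Fix $\sigma>1$. Then $g,u'\in\W$, and $\|f\|_\sigma\leq\zeta(2\sigma)^{1/2}\|f\|_{\HH}$ for $f\in\HH$ by the Cauchy-Schwarz inequality. Define $b_n(f)$ as the coefficient of $n^{-s}$ in the product $fu'n^{g}\in\W$. It is zero if $f\in F_n$, and
$$|b_n(f)|\leq n^{\sigma}\|fu'n^g\|_\sigma\leq n^{\sigma+\|g\|_\sigma}\|u'\|_\sigma\|f\|_\sigma,$$
which is the second estimate. Finally, the mean value formula for the coefficients of an absolutely convergent Dirichlet series gives
$$b_n(e_m)=\lim_{T\to+\infty}\frac1{2T}\int_{-T}^{T}(n/m)^{u(\sigma+it)}\,u'(\sigma+it)\,dt.$$
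For $m=n$ this is the constant term of $u'$, namely $1$. For $m\neq n$ it is $0$, since $(n/m)^uu'$ has the primitive $(n/m)^u/\log(n/m)$, which is bounded on the line $\A s=\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:commutant}]
Let $p$ be a prime and let $m\geq p$ be an integer with $m^\delta>p^\nu$. By Lemma \ref{lem:dual}, the formula
$$X_{p,m}f=\sum_{j\geq1}b_{p^j}(f)\,e_{m^j}$$
defines a bounded operator on $\HH$. It sends $e_{p^j}$ to $e_{m^j}$ for $j\geq1$, and all the other $e_n$ to $0$. Since $n^{c_0}$ is a power of $p$ exactly when $n$ is, the commutator $K=X_{p,m}C_\varphi-C_\varphi X_{p,m}$ vanishes at every $e_n$.

Both $C_\varphi$ and $X_{p,m}$ leave $F_N$ invariant. For $C_\varphi$, this holds because $n^{-\varphi}\in F_N$ when $n>N$. For $X_{p,m}$, note that $b_{p^j}$ vanishes on $F_N$ when $p^j\leq N$, while $e_{m^j}\in F_N$ when $p^j>N$. By triangularity, $\HH=\operatorname{span}(e_1,\dots,e_N)+F_N$. Therefore $K(\HH)\subset\bigcap_NF_N=\{0\}$, and $X_{p,m}$ commutes with $C_\varphi$.

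Now take $X=X_{2,3^k}$ and $Y=X_{3,2^k}$ with $k$ large. Then $XYe_2=0$, whereas $YXe_2=Ye_{3^k}=e_{2^{k^2}}\neq0$.
\end{proof}

\end{document}
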